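# One pull-back rule for intersection numbers on moduli spaces of curves, and a determinant for the locus of Jacobians

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of the main result of Faber's paper [Fa 1].

**Theorem 1.** *There is an algorithm that expresses every intersection number on $\overline{\mathcal M}_{g,n}$ of boundary divisors and classes $\psi_i$, $\kappa_a$, $\lambda_j$ as a polynomial, with rational coefficients, in intersection numbers of $\psi$ classes alone.*

The latter are known from Witten's conjecture [Wi], proved by Kontsevich [Ko]. Faber deduced that the tautological projection of the locus of Jacobians can be computed in every genus.

The strategy of restricting to the boundary is Faber's, who credits remarks of Pandharipande and Looijenga. Its laborious part is the restriction of one boundary divisor to another. In [Fa 1] this takes separate lists for pointed and unpointed curves, for the two kinds of nodes, and for self-intersections. The later method of Graber and Pandharipande [GP], implemented in [Ya] and [DSZ], replaces the lists by an excess intersection formula, summed over common degenerations of two stable graphs.

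We need neither. Once a node has been chosen, every other separating node has exactly one side facing away from it. Naming divisors after that side gives a single pull-back rule, valid for all gluing maps and including self-intersections. One induction then treats boundary and Hodge classes together.

The classes are introduced in §1, Theorem 1 is proved in §2, and §3 contains an example. In §4 we obtain the projection of the locus of Jacobians as the integral of an explicit determinant. This replaces the system of linear equations in [Fa 1].

## §1. Divisors and tautological classes on $\overline{\mathcal M}_{g,N}$.

We work with moduli stacks over an algebraically closed field, and with rational Chow groups. Marked points are labelled by a finite set $N$. Let $\mathbb E$ be the Hodge bundle, $\lambda_j=c_j(\mathbb E)$ and $\mathrm{ch}_k=\mathrm{ch}_k(\mathbb E)$. As in [AC 1], put $\kappa_a=\pi_*\psi_p^{a+1}$, where $\pi$ forgets an additional point $p$.

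A *splitting* of $(g,N)$ is a pair $\sigma=(h,M)$, with $0\le h\le g$ and $M\subset N$, for which both factors in the source of
$$\xi_\sigma:\ \overline{\mathcal M}_{h,\,M\cup\{p\}}\times\overline{\mathcal M}_{g-h,\,(N\setminus M)\cup\{q\}}\longrightarrow\overline{\mathcal M}_{g,N}$$
are in the stable range. This map identifies $p$ with $q$. The *complement* of $\sigma$ is $\sigma'=(g-h,N\setminus M)$. A *gluing map* is one of the $\xi_\sigma$ or, when $g>0$, the map
$$\xi_{\rm irr}:\ \overline{\mathcal M}_{g-1,\,N\cup\{p,q\}}\longrightarrow\overline{\mathcal M}_{g,N}.$$

For an arbitrary pair $\sigma$, consisting of an integer and a finite set, define a divisor class on $\overline{\mathcal M}_{g,N}$ by
$$T_\sigma=\begin{cases}\xi_{\sigma*}1&\text{if $\sigma$ is a splitting of $(g,N)$,}\\ -\psi_i&\text{if $\sigma=(g,N\setminus\{i\})$ with $i\in N$,}\\ 0&\text{otherwise.}\end{cases}$$
The middle line is a form of the convention $\delta_{0,\{i\}}=-\psi_i$ used in [GKM]. The same symbol $T_\sigma$ now has a meaning on every moduli space.

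The boundary divisor belonging to a splitting $\sigma$ has class $T_\sigma$, or $\frac12T_\sigma$ if $\sigma=\sigma'$. The remaining boundary divisor has class $\delta_{\rm irr}=\frac12\xi_{{\rm irr}*}1$, which is zero in genus $0$.

We use three standard facts, all of which are also inputs to [Fa 1].

**(a) Deformations of nodes** ([DM], §1; [ACG], Chapters XI and XIII). The base of the universal deformation of a stable pointed curve $C$ is smooth. Each node $e$ persists along a divisor $t_e=0$, and the $t_e$ are part of a system of coordinates. Suppose that a gluing map $\xi$ produces $C$ from a possibly disconnected curve $\widetilde C$, creating the node $o$. Then $\xi$ identifies the deformation space of $\widetilde C$ with $\{t_o=0\}$, compatibly with the other $t_e$. The normal bundle $\mathcal N$ of $\xi$ has first Chern class $-\psi_p-\psi_q$.

**(b) Pull-backs of $\psi$, $\kappa$ and $\mathbb E$** ([AC 1], §1; [Kn]). Let $v$ run over the one or two factors of the source of a gluing map $\xi$. A superscript $(v)$ denotes a class taken on that factor. Then $\xi^*\psi_i$ is the class $\psi_i$ of the factor carrying $i$, and
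$$\xi^*\kappa_a=\sum_v\kappa_a^{(v)},\qquad \xi^*\mathrm{ch}_k=\sum_v\mathrm{ch}_k^{(v)}\quad(k>0).$$
For the forgetful map, $\pi^*\kappa_a=\kappa_a-\psi_p^a$ and $\psi_p\,\pi^*\psi_i=\psi_p\psi_i$.

**(c) Mumford's formula** ([Mu], §5). We have $\mathrm{ch}_k=0$ for even $k>0$. For odd $k$,
$$\mathrm{ch}_k=\frac{B_{k+1}}{(k+1)!}\Big(\kappa_k-\sum_{i\in N}\psi_i^k+\frac12\sum_\xi\xi_*\!\!\sum_{a+b=k-1}\!\!(-1)^a\psi_p^a\psi_q^b\Big).\tag{1}$$
Here $\xi$ runs over all gluing maps, and $B_2=\frac16$, $B_4=-\frac1{30},\dots$ are the Bernoulli numbers. Mumford takes $N$ empty. His calculation applies unchanged to the universal pointed curve (see [FP], §1.1), for which $\pi_*c_1(\omega_\pi)^{k+1}=\kappa_k-\sum_i\psi_i^k$ when $k$ is odd.

## §2. The pull-back rule and the algorithm.

**Lemma 1.** *For every splitting $\sigma$ of $(g,N)$ and every gluing map $\xi$ to $\overline{\mathcal M}_{g,N}$,*
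$$\xi^*T_\sigma=\sum_v\,(T_\sigma+T_{\sigma'})^{(v)}.\tag{2}$$
*The complement $\sigma'$ is taken in $(g,N)$.*

*Proof.* A separating node cuts a curve into two connected *sides*. The *type* of a side is the pair formed by its arithmetic genus and its set of marked points. Let $m_\sigma(e)$ be the number of sides of type $\sigma$ at the node $e$; it is zero if $e$ is non-separating. The source of $\xi_\sigma$ parametrizes curves with a chosen side of type $\sigma$. By (a), therefore, $T_\sigma$ is the effective divisor with local equation
$$\prod_e t_e^{\,m_\sigma(e)}.\tag{3}$$

Let $C=\xi(\widetilde C)$, with new node $o$. The number $m=m_\sigma(o)$ depends only on $\xi$ and $\sigma$. The canonical section of $\mathcal O(T_\sigma)$ vanishes to order $m$ along the branch $t_o=0$. Its leading term along that branch is a global section of $\xi^*\mathcal O(T_\sigma)\otimes\mathcal N^{-m}$. Hence
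$$\xi^*T_\sigma=Z-m(\psi_p+\psi_q),\tag{4}$$
where $Z$ is the divisor with local equation $\prod_{e\ne o}t_e^{\,m_\sigma(e)}$.

Consider a node $e\ne o$. If it separates $C$, exactly one of its sides does not contain $o$; call this its *far side*. The two sides have complementary types, so
$$m_\sigma(e)=\#\{\text{far sides at $e$ of type }\sigma\}+\#\{\text{far sides at $e$ of type }\sigma'\}.$$
This also holds when $e$ is non-separating, since then there is no far side.

The far sides in $C$ are precisely the sides, in the connected components of $\widetilde C$, that contain neither $p$ nor $q$. For a side of type $\sigma$ or $\sigma'$ this last condition is automatic, because its markings lie in $N$. Applying (3) on each factor, we see that $Z$ is the sum of those terms on the right of (2) which come from the first line of the definition of $T$.

A term comes from the second line when $\sigma$ or $\sigma'$ is the type of a whole component of $\widetilde C$ with one marking deleted. Since neither type involves $p$ or $q$, this happens exactly when $o$ is separating and has sides of types $\sigma$ and $\sigma'$. Each side of type $\sigma$ at $o$, together with the opposite side of type $\sigma'$, then contributes $-\psi_p-\psi_q$. These terms add up to $-m(\psi_p+\psi_q)$, and (4) becomes (2). $\square$

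*Proof of Theorem 1.* Newton's identities express the $\lambda_j$ in the $\mathrm{ch}_k$. The case $k=1$ of (1) gives
$$\delta_{\rm irr}=12\,\mathrm{ch}_1-\kappa_1+\sum_i\psi_i-\frac12\sum_{\sigma\ \text{a splitting}}T_\sigma .$$
So it suffices to integrate monomials in the classes $\psi_i$, $\kappa_a$, $\mathrm{ch}_k$ with $k$ odd, and $T_\sigma$ with $\sigma$ a splitting. Define the *length* of such a monomial to be its number of factors $\mathrm{ch}_k$ and $T_\sigma$. We use induction on the length, for all $(g,N)$ at once.

Write $\langle\ \rangle_{g,N}$ for integration over $\overline{\mathcal M}_{g,N}$. A monomial of length $r>0$ has the form $T_\tau X$ or $\mathrm{ch}_kX$, with $X$ of length $r-1$. The projection formula and (1) give
$$\langle T_\tau X\rangle_{g,N}=\int\xi_\tau^*X,\tag{A}$$
$$\langle\mathrm{ch}_kX\rangle_{g,N}=\frac{B_{k+1}}{(k+1)!}\bigg(\Big\langle\big(\kappa_k-\sum_i\psi_i^k\big)X\Big\rangle_{g,N}+\frac12\sum_\xi\sum_{a+b=k-1}(-1)^a\!\int\psi_p^a\psi_q^b\,\xi^*X\bigg).\tag{B}$$
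By (b) and Lemma 1, $\xi^*X$ expands explicitly into monomials of total length at most $r-1$. An integral over a product of two moduli spaces is a product of two integrals. Thus both right-hand sides are explicit polynomials in integrals of smaller length.

In length zero only $\psi$ and $\kappa$ classes occur. The projection formula for $\pi$, together with (b), gives
$$\Big\langle\kappa_a\prod_j\kappa_{b_j}\prod_i\psi_i^{d_i}\Big\rangle_{g,N}=\Big\langle\psi_p^{a+1}\prod_j\big(\kappa_{b_j}-\psi_p^{b_j}\big)\prod_i\psi_i^{d_i}\Big\rangle_{g,N\cup\{p\}}.\tag{C}$$
Each application lowers the number of $\kappa$ factors, so eventually only $\psi$ classes remain. $\square$

## §3. The algorithm in an example.

Rules (A) and (B) may be applied to the factors in any order, and no special initial values are needed in low genus. For instance, on $\overline{\mathcal M}_{1,1}$ rule (C) gives $\langle\kappa_1\rangle=\langle\psi_1\rangle$, and (B) then gives $\langle\lambda_1\rangle=\frac1{12}\cdot\frac12=\frac1{24}$.

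To see self-intersections at work, we compute $\delta_1^6$ on $\overline{\mathcal M}_3$. Write $T=T_{(1,\emptyset)}$ on every space. On $\overline{\mathcal M}_3$ we have $T=\delta_1$, and the complementary type is $(2,\emptyset)$. By (2), the pull-back of $T$ to $\overline{\mathcal M}_{1,\{p\}}\times\overline{\mathcal M}_{2,\{q\}}$ is $-\psi_p+(T-\psi_q)$. Hence
$$\langle\delta_1^6\rangle_3=-\tfrac5{24}\,\langle(T-\psi_q)^4\rangle_{2,\{q\}}.$$

On $\overline{\mathcal M}_{2,\{q\}}$ the complementary type is $(1,\{q\})$. The pull-back of $T$ to $\overline{\mathcal M}_{1,\{r\}}\times\overline{\mathcal M}_{1,\{q,s\}}$ is therefore $-\psi_r+(T-\psi_s)$. On the second factor every quadratic monomial in $\psi_q,\psi_s$ has integral $\frac1{24}$, and (A) gives $\langle T^2\rangle=-\frac1{24}$ and $\langle T\psi_q\rangle=\langle T\psi_s\rangle=0$. Thus on $\overline{\mathcal M}_{2,\{q\}}$ we find
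$$\langle T\psi_q^3\rangle=0,\qquad\langle T^2\psi_q^2\rangle=-\tfrac1{576},\qquad\langle T^3\psi_q\rangle=\tfrac1{288},\qquad\langle T^4\rangle=0.$$
Together with $\langle\psi_q^4\rangle=\frac1{1152}$, this gives
$$\langle\delta_1^6\rangle_3=-\tfrac5{24}\Big(\tfrac1{1152}-\tfrac6{576}-\tfrac4{288}\Big)=\tfrac5{1024}.$$

## §4. The class of the locus of Jacobians.

Let $g\ge3$. Let $\widetilde{\mathcal A}_g$ be a toroidal compactification of the moduli stack of principally polarized abelian varieties to which the Torelli map extends, and let $t:\overline{\mathcal M}_g\to\widetilde{\mathcal A}_g$ be the extension. The second Voronoi compactification is an example. Its dimension is $g(g+1)/2$.

To keep the two spaces apart, we write $\ell_i$ for the Chern classes of the Hodge bundle on $\widetilde{\mathcal A}_g$, so that $t^*\ell_i=\lambda_i$. They generate the tautological ring $R$. With $\ell(z)=\sum_i\ell_iz^i$, we use two facts from [vdG] (see [EV] for the first in the Chow ring):
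$$\ell(z)\,\ell(-z)=1,\qquad \gamma_g:=\int_{\widetilde{\mathcal A}_g}\ell_1\ell_2\cdots\ell_g=\prod_{i=1}^g\frac{|B_{2i}|}{4i}.\tag{5}$$

The class of the locus of Jacobians is $\frac12t_*1$. Its *tautological projection* is the element $J_g\in R$ such that
$$\int_{\widetilde{\mathcal A}_g}J_g\,P(\ell)=\frac12\int_{\overline{\mathcal M}_g}P(\lambda)\quad\text{for every polynomial }P.\tag{6}$$
We set $\lambda_0=\ell_0=1$, and $\lambda_i=\ell_i=0$ for $i<0$ or $i>g$.

**Theorem 2.** *Equation (6) has a unique solution in $R$, namely*
$$J_g=\frac1{2\gamma_g}\int_{\overline{\mathcal M}_g}\det\big(\lambda_{2i-j}+\ell_{2i-j}\big)_{1\le i,j\le g}\,,$$
*where the $\ell_i$ are treated as constants in the integral. In particular, the algorithm of §2 computes $J_g$ for every $g$.*

The determinant is not new. It is the form, due to Fulton [Fu], of the class of the diagonal of the Lagrangian Grassmannian; see also [PR] and [Gr]. We prove the one property we need directly, by the Bezoutian argument familiar for complete intersections [SS].

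**Lemma 2.** *Let $S$ be a commutative $\mathbb Q$-algebra, and let $u(z)=1+u_1z+\dots+u_gz^g\in S[z]$ satisfy $u(z)u(-z)=1$. Put $\Delta=\det(u_{2i-j}+\ell_{2i-j})_{1\le i,j\le g}\in S\otimes R$. Then, for every polynomial $P$,*
$$\int_{\widetilde{\mathcal A}_g}\Delta\,P(\ell)=\gamma_g\,P(u)\quad\text{in }S.$$

*Proof.* The polynomial
$$\big(u(z)+\ell(z)\big)\big(u(-z)-\ell(-z)\big)=\ell(z)u(-z)-u(z)\ell(-z)$$
is odd in $z$. The vanishing of its coefficient of $z^{2i}$ says that
$$\sum_{j=1}^g(u_{2i-j}+\ell_{2i-j})\,(-1)^j(u_j-\ell_j)=0\qquad(1\le i\le g).$$
Multiplying by the adjugate matrix gives $\Delta\,(u_j-\ell_j)=0$ for all $j$. Hence $\Delta P(\ell)=\Delta P(u)$, and it remains to show that $\int\Delta=\gamma_g$.

Give $u_i$ and $\ell_i$ weight $i$. Then $\Delta$ is homogeneous of weight $g(g+1)/2$, so the terms involving $u_1,\dots,u_g$ integrate to zero. Let $D_g\in\mathbb Q[\ell_1,\dots,\ell_g]$ be the sum of the other terms. Let $I_g$ be the ideal generated by the coefficients of $\ell(z)\ell(-z)-1$. We claim that
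$$D_g\equiv\ell_1\cdots\ell_g\pmod{I_g}.$$
This is clear for $g=1$. For $g>1$, the last row of the matrix defining $D_g$ is $(0,\dots,0,\ell_g)$, and the complementary minor reduces to $D_{g-1}$ modulo $\ell_g$. Since $\ell_g^2\in I_g$ and $I_{g-1}\subset I_g+(\ell_g)$, induction gives $D_g\equiv\ell_gD_{g-1}\equiv\ell_1\cdots\ell_g$. Now apply (5). $\square$

*Proof of Theorem 2.* Take for $S$ the Chow ring of $\overline{\mathcal M}_g$, with $u_i=\lambda_i$. The hypothesis of Lemma 2 is the pull-back of the first relation in (5). Integrating its conclusion over $\overline{\mathcal M}_g$ shows that the stated class satisfies (6).

For uniqueness, take for $S$ a second copy of $R$, with $u_i$ the copy of $\ell_i$. If $P(\ell)$ pairs to zero with all of $R$, the left side in Lemma 2 vanishes. Hence $P(\ell)=0$. $\square$

We check the formula in genus $4$ and $5$. Put $c_i=\lambda_i+\ell_i$, so that $c_0=2$. We use $\lambda_g^2=0$ and $\lambda_{g-1}^2=2\lambda_{g-2}\lambda_g$, together with the evaluation ([FP], Theorem 4)
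$$\int_{\overline{\mathcal M}_g}\lambda_{g-2}\lambda_{g-1}\lambda_g=\frac12\,\frac{|B_{2g}|}{2g}\,\frac{|B_{2g-2}|}{2g-2}\,\frac1{(2g-2)!}.$$

For $g=4$ the determinant is $c_4(c_1c_2c_3-c_1^2c_4-2c_3^2)$. Its part of degree $9$ in the $\lambda_i$ is $\lambda_2\lambda_3\lambda_4\,\ell_1$. Therefore
$$J_4=\frac{1393459200}{2\cdot87091200}\,\ell_1=8\,\ell_1.$$

For $g=5$ the part of degree $12$ in the $\lambda_i$ is
$$\lambda_4\lambda_5\big(\lambda_3\,\ell_1\ell_2+(\lambda_1\lambda_2-4\lambda_3)\,\ell_3\big).$$
The relation $3\lambda_1\lambda_2=10\lambda_3$ holds on $\mathcal M_5$, and $\lambda_4\lambda_5$ vanishes on the boundary [Fa 2]. This gives $J_5=72\,\ell_1\ell_2-48\,\ell_3$. Both values agree with [Fa 1].

## Attributions and final remarks.

Written out case by case, Lemma 1 returns known formulas: see [Fa 1], §2, and [AC 2], §3. What is offered here is the uniform statement and its proof by far sides, which make the enumeration unnecessary. The class $\delta_{\rm irr}$, whose pull-back is the most complicated one in [Fa 1], is never pulled back at all. Rule (B) is the Hodge recursion of [Fa 1], §4, in the pointed form of [FP], and rule (C) is from [AC 1].

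The map from a product of moduli spaces onto a boundary stratum is a composition of gluing maps. Repeated use of (b) and (2) therefore also computes the integral of any of our monomials over any stratum, as envisaged at the end of [Fa 1].

The simplification concerns the proof. We make no claim about running times, and we have not repeated Faber's machine computations in genus $6$ and $7$. Accounts of the tautological projection, such as [CMOP] and [LMN], obtain it by inverting the pairing on $R$. Theorem 2 performs this inversion in all genera at once, but it does not evaluate the resulting Hodge integrals in closed form.
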